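\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[An elementary proof for 3--gKdV on $\R^+$]{An elementary proof of sharp well--posedness for the generalized KdV of order three on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Compaan and Tzirakis on local well--posedness and nonlinear smoothing for $u_t+u_{xxx}+(u^4)_x=0$ in $H^s(\R^+)$, $s>-\frac16$. Existence, smoothing and uniqueness all follow from one convolution inequality, which is proved by Cauchy--Schwarz and a change of variables. No Strichartz estimate is used. The argument also doubles the smoothing exponent of that theorem and covers $s<\frac52$.
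\end{abstract}

\maketitle

\section{Introduction}

We consider real solutions of the initial--boundary value problem
\begin{equation}\label{eq:gkdv}
\begin{cases}
u_t+u_{xxx}+(u^4)_x=0, \quad x>0,\ t>0,\\
u(x,0)=u_0(x)\in H^s(\R^+),\\
u(0,t)=g(t)\in H^{\frac{s+1}3}(\R^+).
\end{cases}
\end{equation}
If $s>\frac12$, the data are always assumed to satisfy $u_0(0)=g(0)$. The scaling exponent is $s=-\frac16$. On the full line, Gr\"unrock \cite{G} proved local well--posedness for $s>-\frac16$ in the $X^{s,b}$ spaces of Bourgain \cite{B}. Tao \cite{T3} reached the critical space, and Koch and Marzuola \cite{KM} simplified his argument.

On the half line, Colliander and Kenig \cite{CK} treated $H^{\frac1{12}}$ data, and Compaan and Tzirakis \cite{CT} went down to $s>-\frac16$. The multilinear estimate of \cite{CT} requires $b>\frac12$, and at such $b$ the boundary operator loses derivatives, which must be recovered by nonlinear smoothing. The boundary trace of the Duhamel integral is estimated separately. That estimate has a correction term, which needs a second multilinear bound. Uniqueness on $\R^+$ is first obtained for $s>\frac32$ and then carried to lower regularity in several steps, by approximation and smoothing. Cavalcante and Rom\~ao \cite{CR} recently applied the same existence scheme to the quintic equation. Our aim is to prove the theorem of \cite{CT} without these steps.

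Write $Q_T=\R^+\times(0,T)$ for $0<T\le1$. The linear solution $W_0^t(u_0,g)$, its time truncation $L$, and the map $\Phi$ are those of \cite{CT}; they are recalled in Section \ref{sec:form}.

\begin{definition}\label{def}
A solution of \eqref{eq:gkdv} on $Q_T$ is a function
\[
u\in C^0\bigl([0,T];H^s(\R^+)\bigr)\cap C^0\bigl([0,\infty);H^{\frac{s+1}3}(0,T)\bigr)
\]
which is the restriction of an element of $X^{s,\frac12}$, satisfies the equation in $\mathcal D'(Q_T)$, and has traces $u_0$ and $g$. The problem is locally well--posed in $H^s(\R^+)$ if the following hold for some $T$ depending only on the norms of the data.
\begin{enumerate}
\item[(i)] The map $\Phi$ has a fixed point $v$, unique in a ball, and $u=L+v$ is a solution on $Q_T$ which belongs to $C^0_tH^s_x\cap C^0_xH^{\frac{s+1}3}_t\cap X^{s,\frac12}$.
\item[(ii)] In this space, $u$ depends continuously on $(u_0,g)$.
\item[(iii)] There is no other solution on $Q_T$.
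\end{enumerate}
\end{definition}

We will see that $X^{s,\frac12}\subset L^4_{\rm loc}$ for $s>-\frac16$, so $u^4$ has its usual meaning.

\begin{theorem}\label{main}
Let $-\frac16<s<\frac52$, $s\ne\frac12$. Then \eqref{eq:gkdv} is locally well--posed in $H^s(\R^+)$, and
\[
u-W_0^t(u_0,g)\in C^0\bigl([0,T];H^{s+a}_x\bigr)\qquad\text{for every } a<\tfrac12+\min(0,3s).
\]
\end{theorem}

\begin{remark}
The theorem of \cite{CT} corresponds to $s<2$, $s\neq\frac32$, and $a<\frac14+\min(0,\frac{3s}2)$. As in the proof given there, the fixed point is shown to be unique in a ball when regarded as a function on the whole plane. On $Q_T$ no size restriction is needed. By (iii), all fixed points in the space in (i), for all extensions of $u_0$, give the same solution there.
\end{remark}

The proof rests on Lemma \ref{key}. If five interacting waves have largest frequency $N$ and largest modulation $M\geq N^3$, the lemma gains a factor $N^{3/2}M^{-1}$, up to a logarithm. Because the gain is a power of $M$, we may take $b<\frac12$ in \emph{every} factor. The boundary operator then loses nothing, and uniqueness can be proved directly at the regularity of the data. The same gain gives the nonlinearity extra regularity in time, so the traces of the free flow and of the Duhamel integral come from a single embedding, Lemma \ref{embed}. Apart from classical Fourier analysis, we quote only the three textbook $X^{s,b}$ inequalities in Lemma \ref{standard} and the interpolation of Sobolev spaces on $\R^+$.

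Several ideas are borrowed. The Laplace transform approach to the boundary operator is due to Bona, Sun and Zhang \cite{BSZ}. Its extension to $x<0$, and the scaling argument that bounds it, follow \cite{ET,CT}. Weights involving $\lb\tau\rb^{s/3}$ were used for boundary problems by Faminskii \cite{F} and Holmer \cite{H}. The change of variables in \eqref{eq:calc} is the one behind the bilinear estimate of \cite{G}, and pairing the largest of the five frequencies with the smallest is a device from the critical theory on the line \cite{KM}. Cauchy--Schwarz over two groups of variables goes back at least to \cite{T1}, and was developed systematically by Correia, Oliveira and Silva \cite{COS}. For inputs with $b>\frac12$, they obtain on the line the smoothing exponent above, and a larger one if $s>0$; see also \cite{C}. Their method distinguishes stationary and nonstationary frequency regions and uses Morse's lemma. In Lemma \ref{key} one grouping serves for all configurations of high frequencies, essentially because a sum of an odd number of signs cannot vanish.

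Section \ref{sec:not} fixes notation and Section \ref{sec:form} sets up the integral equation. Section \ref{sec:est} proves the linear estimates and states the nonlinear one. Existence, continuity and smoothing are obtained in Section \ref{sec:loc}, and uniqueness in Section \ref{sec:uniq}. The nonlinear estimate is proved in Section \ref{sec:proofs}.

\section{Notation \& Function Spaces}\label{sec:not}

We put $\wh h(\tau)=\int e^{-it\tau}h(t)\,dt$, and likewise in two variables. Let $\lb\xi\rb=(1+\xi^2)^{1/2}$, $r_+=\max(r,0)$ and $r_-=\min(r,0)$. The indicator of $[0,\infty)$ is $\chi$. Fix real smooth functions $\eta$ and $\rho$, supported in $[-2,2]$ and $[-1,\infty)$ and equal to $1$ on $[-1,1]$ and $[0,\infty)$ respectively. Set $\eta_T(t)=\eta(t/T)$. Constants implicit in $\lesssim$ may depend on the exponents, but not on $T$.

The space $H^r(\R^+)$ consists of the restrictions of elements of $H^r(\R)$, with the quotient norm. On $\R_x\times\R_t$ we use the norm
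\[
\|u\|_{X^{r,b}}=\bigl\|\lb\xi\rb^r\lb\tau-\xi^3\rb^b\,\wh u\bigr\|_{L^2_{\xi,\tau}}
\]
and the spaces
\[
E^r=C^0_tH^r_x\cap C^0_xH^{\frac{r+1}3}_t\cap X^{r,\frac12},
\qquad
Z^{r,b}=X^{r,b}\cap X^{r_-,\,b+\frac{r_+}3}.
\]
Here $C^0$ means bounded and continuous, and an intersection carries the sum of the norms. Complex conjugation, and multiplication by a fixed $C_c^\infty$ function of $t$, are bounded on all these spaces. With
\[
\Lambda=\Lambda(\xi,\tau)=\lb\xi\rb+\lb\tau-\xi^3\rb^{1/3}\approx|\xi|+\lb\tau\rb^{1/3},
\]
we have
\begin{equation}\label{eq:Z}
\|u\|_{Z^{r,b}}\approx\bigl\|\lb\xi\rb^{r_-}\Lambda^{r_+}\lb\tau-\xi^3\rb^b\,\wh u\bigr\|_{L^2_{\xi,\tau}}.
\end{equation}

\section{Solution Formulations}\label{sec:form}

Let $W_\R^t=e^{-t\partial_x^3}$ be the Airy group, and let
\[
DF=\eta(t)\int_0^tW_\R^{t-t'}F(t')\,dt'.
\]
The function $f(y)=\rho(y)\exp(-e^{i\pi/6}y)$ is Schwartz. For real $g$, the boundary operator is
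\begin{equation}\label{eq:bdry}
W_0^t(0,g)(x)=\frac1\pi\Re\int_0^\infty e^{it\tau}f(\tau^{1/3}x)\,\wh{\chi g}(\tau)\,d\tau .
\end{equation}
Choose a real extension $u_{0,e}$ of $u_0$ with $\|u_{0,e}\|_{H^s(\R)}\lesssim\|u_0\|_{H^s(\R^+)}$. Put $p=\eta W_\R^tu_{0,e}|_{x=0}$ and
\[
W_0^t(u_0,g)=W_\R^tu_{0,e}+W_0^t(0,g-p),\qquad L=\eta\,W_0^t(u_0,g).
\]
The forced linear problem with zero data will be solved on $Q_T$ by
\[
K_TF=DF-\eta\,W_0^t\bigl(0,\eta_TDF|_{x=0}\bigr).
\]
We look for a solution of \eqref{eq:gkdv} of the form $u=L+v$, where $v$ is a fixed point of
\begin{equation}\label{eq:Phi}
\Phi(v)=\eta_T\,\cN(L+v),\qquad \cN(u)=-K_T\bigl[\eta_T\,\partial_x(u^4)\bigr].
\end{equation}
For $T\le\frac12$ this is the map of \cite{CT}, with the sign of the nonlinear term chosen to match \eqref{eq:gkdv}.

\section{A Priori Estimates}\label{sec:est}

\subsection{Linear Estimates}

The first two lemmas are standard.

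\begin{lemma}[{\cite[Lemmas 2.8 and 2.11, Proposition 2.12]{T2}}]\label{standard}
For $r\in\R$ and $0<T\le1$,
\begin{align}
\|\eta W_\R^t\phi\|_{X^{r,b}}&\lesssim\|\phi\|_{H^r}, && b\in\R,\label{eq:free}\\
\|DF\|_{X^{r,b}}&\lesssim\|F\|_{X^{r,b-1}}, && b>\tfrac12,\label{eq:duh}\\
\|\eta_Tu\|_{X^{r,b}}&\lesssim T^{b'-b}\|u\|_{X^{r,b'}}, && 0\le b\le b'<\tfrac12.\label{eq:time}
\end{align}
\end{lemma}

There is no upper limit on $b$ in \eqref{eq:free} and \eqref{eq:duh}, so both remain true with $Z$ in place of $X$.

\begin{lemma}\label{cut}
Let $0<\gamma<\frac32$, $\gamma\ne\frac12$, and $h\in H^\gamma(\R^+)$, with $h(0)=0$ if $\gamma>\frac12$. Then for $0<T\le1$,
\[
\|\chi h\|_{H^\gamma(\R)}+\|\chi\eta_Th\|_{H^\gamma(\R)}\lesssim\|h\|_{H^\gamma(\R^+)}.
\]
\end{lemma}

\begin{proof}
These $h$ form the interpolation space $[L^2(\R^+),H_0^2(\R^+)]_{\gamma/2}$; see \cite[Chapter 1, \S11]{LM}. The bound is clear on $L^2$. On $H^2_0$ it follows from $\|h\|_{L^2(0,2T)}\lesssim T\|h'\|_{L^2(0,2T)}\lesssim T^2\|h''\|_{L^2}$.
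\end{proof}

The next lemma takes the place of both Kato smoothing and the Duhamel trace estimate.

\begin{lemma}\label{embed}
If $r\ge-1$ and $\beta>\frac12$, then $Z^{r,\beta}$ embeds continuously in $E^r$.
\end{lemma}

\begin{proof}
Cauchy--Schwarz in $\tau$ gives $X^{r,\beta}\subset C^0_tH^r_x$, so only the time traces need attention. Let $\mu=\lb\tau\rb^{1/3}$. If $|\xi|\ge\mu/2$, then $\Lambda\approx|\xi|$. Otherwise $\Lambda\approx\mu$ and $\lb\tau-\xi^3\rb\approx\mu^3$. Hence
\[
\int\frac{\Lambda^2\,d\xi}{\lb\tau-\xi^3\rb^{2\beta}}\lesssim\int\frac{\xi^2\,d\xi}{\lb\tau-\xi^3\rb^{2\beta}}+\mu^{3-6\beta}\lesssim1 .
\]
Since $\mu^{r+1}\lesssim\Lambda^{r+1}\le\Lambda\cdot\lb\xi\rb^{r_-}\Lambda^{r_+}$, Cauchy--Schwarz in $\xi$ and \eqref{eq:Z} yield
\[
\bigl\|\lb\tau\rb^{\frac{r+1}3}\wh u\bigr\|_{L^2_\tau L^1_\xi}\lesssim\|u\|_{Z^{r,\beta}}.
\]
The left side bounds $u(x,\cdot)$ in $H^{\frac{r+1}3}$ for every $x$. Continuity in $x$ follows by dominated convergence.
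\end{proof}

\begin{lemma}\label{bdry}
If $r>-\frac12$, then
\[
\|\eta W_0^t(0,g)\|_{E^r}\lesssim\|\chi g\|_{H^{\frac{r+1}3}(\R)}.
\]
When the right side is finite, $w=W_0^t(0,g)$ solves $w_t+w_{xxx}=0$ for $x>0$, with $w(\cdot,0)=0$ on $\R^+$ and $w(0,\cdot)=\chi g$.
\end{lemma}

\begin{proof}
Let $h=\chi g$. For fixed $x$, formula \eqref{eq:bdry} applies to $h$ the Fourier multiplier given by $m_x(\tau)=f(\tau^{1/3}x)$ and $m_x(-\tau)=\overline{m_x(\tau)}$ for $\tau>0$. It is uniformly bounded and continuous in $x$, which gives the $C^0_xH_t^{\frac{r+1}3}$ bound.

For the other two norms, drop $\Re$ and split the integral at $\tau=1$. For $0<\tau\le1$ and each $n$,
\[
\|\eta(t)e^{it\tau}f(\tau^{1/3}x)\|_{H^n(\R^2)}\lesssim\tau^{-1/6}.
\]
As $\tau^{-1/6}\in L^2(0,1)$, this part is $O(\|h\|_{L^2})$ in every $H^n(\R^2)$, which suffices. Let $V$ be the integral over $\tau\ge1$, and put
\[
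\psi(\mu)=\mathbf 1_{\mu\ge1}\,\mu^{r+2}|\wh h(\mu^3)|,\qquad k(\zeta)=(1+|\zeta|^r)|\wh f(\zeta)|.
\]
Then $\|\psi\|_{L^2}\lesssim\|h\|_{H^{\frac{r+1}3}}$. For $\mu\ge1$ we have $\lb\xi\rb^r\lesssim\mu^r(1+|\xi/\mu|^r)$ and $\wh V(\xi,\mu^3)=2\pi\mu^{-1}\wh f(\xi/\mu)\wh h(\mu^3)$. Therefore
\[
\lb\xi\rb^r|\wh V(\xi,\mu^3)|\lesssim\mu^{-3}k(\xi/\mu)\psi(\mu).
\]
Also $\lb\mu^3-\xi^3\rb\lesssim\mu^3\lb\xi/\mu\rb^3$. Substituting $\tau=\mu^3$ and $\zeta=\xi/\mu$, we get
\[
\|V\|_{X^{r,\frac12}}^2\lesssim\|\psi\|_{L^2}^2\int\lb\zeta\rb^3k(\zeta)^2\,d\zeta
\]
and, by Minkowski's inequality,
\[
\bigl\|\lb\xi\rb^r\wh V\bigr\|_{L^2_\xi L^1_\tau}\lesssim\Bigl\|\int k(\zeta)\psi(\xi/\zeta)\frac{d\zeta}{|\zeta|}\Bigr\|_{L^2_\xi}\le\|\psi\|_{L^2}\int\frac{k(\zeta)}{|\zeta|^{1/2}}\,d\zeta .
\]
Both $\zeta$ integrals converge because $r>-\frac12$. The second estimate controls $V$ in $C^0_tH^r_x$.

Finally, for $x\ge0$ we have $m_x(\tau)=\exp(-x(i\tau)^{1/3})$, with the principal branch. Thus $m_0=1$ and $(i\tau+\partial_x^3)m_x=0$, which give the boundary value and the equation. Moreover $m_x$ extends to a bounded analytic function in $\Im\tau<0$. By the Paley--Wiener theorem, $w(x,t)=0$ for $x\ge0$, $t<0$. Continuity in $t$ gives the initial value.
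\end{proof}

\begin{lemma}\label{linear}
Let $s,r\in(-\frac12,3)\setminus\{\frac12\}$, $b<\frac12$, and $0<T\le1$. Then, for real $F$,
\[
\|L\|_{E^s}\lesssim\|u_{0,e}\|_{H^s(\R)}+\|g\|_{H^{\frac{s+1}3}(\R^+)},\qquad
\|K_TF\|_{E^r}\lesssim\|F\|_{Z^{r,-b}}.
\]
On $Q_T$, the function $L$ solves $w_t+w_{xxx}=0$ with data $(u_0,g)$, and $K_TF$ solves $w_t+w_{xxx}=F$ with data $(0,0)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{standard} and \ref{embed}, with $\beta=1-b$,
\[
\|\eta W_\R^tu_{0,e}\|_{E^s}\lesssim\|u_{0,e}\|_{H^s},\qquad\|DF\|_{E^r}\lesssim\|F\|_{Z^{r,-b}}.
\]
In particular these bound $p$ in $H^{\frac{s+1}3}$ and $q=DF|_{x=0}$ in $H^{\frac{r+1}3}$. Elements of $E^r$ are jointly continuous when $r>\frac12$. So $q(0)=0$ if $r>\frac12$, and $p(0)=u_0(0)=g(0)$ if $s>\frac12$. Now apply Lemma \ref{cut} to $g-p$ and $q$, and then Lemma \ref{bdry} to $g-p$ and $\eta_Tq$.
\end{proof}

\subsection{Nonlinear Estimates}

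Only the following estimate is needed. It is proved in Section \ref{sec:proofs}.

\begin{proposition}\label{nonlin}
Let $-\frac16<s<\frac52$ and $0\le a<\frac12+3s_-$. There is $b\in(0,\frac12)$ such that $X^{s,b}\subset L^4_{\rm loc}(\R^2)$ and
\[
\|\partial_x(u_1u_2u_3u_4)\|_{Z^{s+a,-b}}\lesssim\prod_{j=1}^4\|u_j\|_{X^{s,b}}.
\]
\end{proposition}

If in addition $s+a\ne\frac12$ and the $u_j$ are real, Lemma \ref{linear} turns this into
\begin{equation}\label{eq:main}
\|K_T\partial_x(u_1u_2u_3u_4)\|_{E^{s+a}}\lesssim\prod_{j=1}^4\|u_j\|_{X^{s,b}}.
\end{equation}

\section{Local Theory}\label{sec:loc}

Fix $s$ as in Theorem \ref{main}, and let $b$ be given by Proposition \ref{nonlin} with $a=0$. By \eqref{eq:time}, there is $\theta>0$ such that
\begin{equation}\label{eq:small}
\|\eta_Tu\|_{X^{s,b}}\lesssim\|u\|_{X^{s,b}},\qquad\|\eta_Tu\|_{X^{s,b}}\lesssim T^\theta\|u\|_{X^{s,\frac12}}.
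\end{equation}
Take any $R\ge\|L\|_{E^s}$. By Lemma \ref{linear}, $R$ can be chosen in terms of the norms of the data. If $u$ and $\wt u$ are real with $X^{s,b}$ norms at most $2R$, then \eqref{eq:main} and the first bound in \eqref{eq:small} give
\begin{equation}\label{eq:lip}
\|\cN(u)-\cN(\wt u)\|_{E^s}\lesssim R^3\|u-\wt u\|_{X^{s,b}}.
\end{equation}
By the second bound in \eqref{eq:small}, for sufficiently small $T=T(s,R)\le\frac12$,
\begin{equation}\label{eq:contr}
\|\eta_T\cN(u)-\eta_T\cN(\wt u)\|_{X^{s,b}}\le\tfrac12\|u-\wt u\|_{X^{s,b}}.
\end{equation}
Since $\cN(0)=0$, the map $\Phi$ is a contraction of the real ball $\|v\|_{X^{s,b}}\le R$. It therefore has exactly one fixed point $v$ in this ball, which contains the ball of radius $R$ in $E^s$. By \eqref{eq:lip}, $v\in E^s$. Since $\eta_T=1$ on $[0,T]$, Lemma \ref{linear} shows that $u=L+v$ is a solution on $Q_T$. The same is true for any other fixed point in $E^s$.

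Let $\wt L$ and $\wt u$ come from other data, with $\|\wt L\|_{E^s}\le R$. Then \eqref{eq:contr} gives $\|u-\wt u\|_{X^{s,b}}\le2\|L-\wt L\|_{X^{s,b}}$, and \eqref{eq:lip} improves this to
\[
\|u-\wt u\|_{E^s}\le C(s,R)\|L-\wt L\|_{E^s}.
\]
By Lemma \ref{linear}, $u$ is thus a Lipschitz function of $(u_{0,e},g)$ on bounded sets. The extension of least norm depends linearly and isometrically on $u_0$, so we obtain Lipschitz dependence on $(u_0,g)$.

For the smoothing statement we may increase $a$, and so assume $a\ge0$ and $s+a\ne\frac12$. Both $u$ and $\eta_Tu$ lie in $X^{s,\frac12}$. Hence \eqref{eq:main} gives $v=\eta_T\cN(u)\in E^{s+a}$, and $v=u-W_0^t(u_0,g)$ for $0\le t\le T$. This proves all of Theorem \ref{main} except property (iii) of Definition \ref{def}.

\section{Uniqueness}\label{sec:uniq}

The energy identity is needed only for the linear equation.

\begin{lemma}\label{linuniq}
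Let $s>-\frac16$. Suppose that
\[
w\in C^0([0,T];H^s(\R^+))\cap C^0([0,\infty);L^2(0,T))
\]
solves $w_t+w_{xxx}=0$ in $Q_T$ with zero initial and boundary data. Then $w=0$.
\end{lemma}

\begin{proof}
On $\R^+$ we have $\|y\|_{H^{r+3}}\lesssim\|y\|_{H^r}+\|y'''\|_{H^r}$ for every $r$. Indeed, extend $y+y'''$ to $G\in H^r(\R)$. Then $y-(1+\partial_x^3)^{-1}G$ lies in $H^r(\R^+)$ and is annihilated there by $1+\partial_x^3$, so it is a multiple of $e^{-x}$.

Put $U=\int_0^tw\,dt'$ and $V=\int_0^tU\,dt'$. Integrating the equation in time gives $U_{xxx}=-w$ and $V_{xxx}=-U=-V_t$. Hence $V_t\in C^0_tH^{s+3}(\R^+)$ and $V\in C^0_tH^{s+6}(\R^+)$. The boundary condition gives $V(0,t)=0$. We may therefore integrate by parts:
\[
\frac{d}{dt}\int_0^\infty V^2\,dx=-2\int_0^\infty VV_{xxx}\,dx=-V_x(0,t)^2\le0 .
\]
Thus $V=0$, and $w=V_{tt}=0$.
\end{proof}

Now take two solutions on $Q_T$ with the same data, and let $u,\wt u\in X^{s,\frac12}$ be real extensions of them. Set $w=u-\wt u$ and $P=u^3+u^2\wt u+u\wt u^2+\wt u^3$. Then $w_t+w_{xxx}=-\partial_x(Pw)$ on $Q_T$, with zero data.

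Suppose that $w=0$ on $Q_{t_0}$ for some $0\le t_0<T$; this is vacuous for $t_0=0$. Consider the linear operator
\[
Az=-K_1\partial_x\bigl[P\,\eta_\delta(t-t_0)\,z\bigr].
\]
By \eqref{eq:main}, \eqref{eq:small}, and the translation invariance of the $X^{s,b}$ norms,
\[
\|Az\|_{E^s}\le C\delta^\theta\bigl(\|u\|_{X^{s,\frac12}}+\|\wt u\|_{X^{s,\frac12}}\bigr)^3\|z\|_{X^{s,\frac12}}\le\tfrac12\|z\|_{X^{s,\frac12}}
\]
for some $\delta>0$ independent of $t_0$.

Let $t_1=\min(t_0+\delta,T)$. If $z=w$ on $Q_{t_1}$, then also $\eta_\delta(t-t_0)z=w$ there. So $Az$ and $w$ solve the same linear problem on $Q_{t_1}$, and Lemma \ref{linuniq} gives $Az=w$ on $Q_{t_1}$. By induction, $A^nw=w$ on $Q_{t_1}$ for all $n$. Since $A^nw\to0$, we conclude that $w=0$ on $Q_{t_1}$. Finitely many such steps cover $Q_T$, which proves (iii).

\section{Proofs}\label{sec:proofs}

It remains to prove Proposition \ref{nonlin}. Let $\beta>\frac12$. We use two calculus facts. The first is
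\begin{equation}\label{eq:conv}
\int\lb\tau\rb^{-2\beta}\lb\alpha-\tau\rb^{-2\beta}\,d\tau\lesssim\lb\alpha\rb^{-2\beta},
\end{equation}
which holds because $|\tau|$ or $|\alpha-\tau|$ is at least $|\alpha|/2$. For the second, fix $c$ and write $\zeta=c-\xi$. Then $\xi\mapsto\xi^3+\zeta^3$ is a polynomial of degree at most two, with derivative $3(\xi^2-\zeta^2)$. Taking it as the new variable gives, uniformly in $c$, $\alpha$ and $\delta>0$,
\begin{equation}\label{eq:calc}
\int_{|\xi^2-\zeta^2|\ge\delta}\lb\alpha-\xi^3-\zeta^3\rb^{-2\beta}\,d\xi\lesssim\delta^{-1}.
\end{equation}

\subsection{The Convolution Inequality}

Let $\Gamma$ be the set of $(\xi_j,\tau_j)_{j=0}^4$ with $\sum\xi_j=\sum\tau_j=0$, carrying Lebesgue measure in any four of the five pairs. Put $\lambda_j=\tau_j-\xi_j^3$. We partition $\Gamma$ into the sets
\[
\Gamma_{N,M}=\bigl\{N\le\max_j\lb\xi_j\rb<2N,\quad M\le N^3+\max_j|\lambda_j|<2M\bigr\},
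\]
where $N\ge1$ and $M\ge N^3$ are powers of $2$.

\begin{lemma}\label{key}
If $\beta>\frac12$, $f_j\ge0$, and $\|f_j\|_{L^2(\R^2)}=1$, then
\[
\int_{\Gamma_{N,M}}\prod_{j=0}^4\frac{f_j(\xi_j,\tau_j)}{\lb\lambda_j\rb^\beta}\lesssim\frac{N^{3/2}}M\log(2N).
\]
\end{lemma}

\begin{proof}
\textbf{Case 1: $M\ge100N^3$ or $N=1$.} At least two indices satisfy $\lb\lambda_j\rb\gtrsim M$. If $M\ge100N^3$, this follows from $|\sum\lambda_j|=|\sum\xi_j^3|\le40N^3$. Otherwise $M<100$ and it is trivial. Restricted to $\lb\lambda_j\rb\gtrsim M$, these two factors have $L^2$ norm $O(M^{-1/2})$. Restricted to $|\xi_j|\le2N$, the other three have $L^1$ norm $O(N^{1/2})$, by Cauchy--Schwarz. Young's inequality gives the bound $N^{3/2}M^{-1}$.

\smallskip
\noindent\textbf{Case 2: $M<100N^3$ and $N\ge2$.} We need the bound $N^{-3/2}\log(2N)$. By symmetry we may restrict to the part $\Omega$ of $\Gamma_{N,M}$ where
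\[
|\xi_0|\ge|\xi_1|\ge|\xi_2|\ge|\xi_3|\ge|\xi_4|.
\]
There $|\xi_0|\approx|\xi_1|\approx N$. Group the indices as $\{0,4\}$ and $\{1,2,3\}$. By Cauchy--Schwarz, the square of the integral over $\Omega$ is at most $I_1I_2$, where
\[
I_1=\int_\Omega\frac{f_1^2f_2^2f_3^2}{\lb\lambda_0\rb^{2\beta}\lb\lambda_4\rb^{2\beta}},\qquad
I_2=\int_\Omega\frac{f_0^2f_4^2}{\lb\lambda_1\rb^{2\beta}\lb\lambda_2\rb^{2\beta}\lb\lambda_3\rb^{2\beta}}.
\]
In each integral, freeze the variables that occur in the numerator, and integrate in the remaining $\tau_j$ using \eqref{eq:conv}. Since $\|f_j\|_{L^2}=1$, we get
\[
I_1\lesssim\sup\int\frac{d\xi_0}{\lb\alpha-\xi_0^3-\xi_4^3\rb^{2\beta}},\qquad
I_2\lesssim\sup\iint\frac{d\xi_1\,d\xi_2}{\lb\alpha-\xi_1^3-\xi_2^3-\xi_3^3\rb^{2\beta}}.
\]
The suprema are over $\alpha\in\R$ and the frozen frequencies, and the integrals are over the frequencies allowed in $\Omega$. In particular, $\xi_0+\xi_4$ is fixed in the first, and $c=\xi_1+\xi_2+\xi_3$ is fixed in the second.

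Among the five frequencies, three have the same sign. Their sum is cancelled by the other two, so $3|\xi_4|\le2|\xi_0|$. Hence $\xi_0^2-\xi_4^2\gtrsim N^2$, and \eqref{eq:calc} gives
\[
I_1\lesssim N^{-2}.
\]

For $I_2$, replace $\xi_1$ and $\xi_3$ by the numbers with the same signs and with modulus $|\xi_2|$. This changes the sum $c$ by at most
\[
(|\xi_1|-|\xi_2|)+(|\xi_2|-|\xi_3|)=|\xi_1|-|\xi_3|,
\]
and the new sum is $n\xi_2$ for some $n\in\{-1,1,3\}$. Therefore
\[
\xi_1^2-\xi_3^2\gtrsim N\min_{n\in\{-1,1,3\}}|c-n\xi_2|.
\]
For fixed $\xi_2$, we bound the $\xi_1$ integral either by \eqref{eq:calc} or by the length of its domain. Since $n\ne0$, this gives
\[
I_2\lesssim\sup_c\sum_{n\in\{-1,1,3\}}\int_{|\xi_2|\le2N}\min\Bigl(N,\frac1{N|c-n\xi_2|}\Bigr)d\xi_2\lesssim\frac{\log(2N)}N .
\]
Thus $I_1I_2\lesssim N^{-3}\log(2N)$, which is enough.
\end{proof}

\subsection{Proof of Proposition \ref{nonlin}}

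Let $r=s+a$. The hypotheses give $1+a-3s_-<\frac32$ and $-\frac16<r<3$. Choose $\epsilon>0$ with
\[
1+a-3s_-\le\tfrac32-33\epsilon,\qquad \tfrac{r_+}3\le1-11\epsilon,
\]
and set $b=\frac12-\epsilon$, $\beta=\frac12+\epsilon$. We first show, for Schwartz functions, that
\begin{equation}\label{eq:strong}
\|\lb\partial_x\rb(u_1u_2u_3u_4)\|_{Z^{r,-b}}\lesssim\prod_{j=1}^4\|u_j\|_{X^{s,b}},
\end{equation}
where $\lb\partial_x\rb$ has symbol $\lb\xi\rb$. By \eqref{eq:Z} and duality, it suffices to bound
\[
\int_\Gamma\omega\prod_{j=0}^4\frac{f_j(\xi_j,\tau_j)}{\lb\lambda_j\rb^b},\qquad
\omega=\lb\xi_0\rb^{1+r_-}\Lambda(\xi_0,\tau_0)^{r_+}\prod_{j=1}^4\lb\xi_j\rb^{-s},
\]
uniformly over $f_j\ge0$ with $\|f_j\|_{L^2}=1$.

On $\Gamma_{N,M}$ we have $\Lambda(\xi_0,\tau_0)\lesssim M^{1/3}$. One of $\lb\xi_1\rb,\dots,\lb\xi_4\rb$ is comparable to $N$, so $\prod_{j=1}^4\lb\xi_j\rb^{-s}\lesssim N^{-s-3s_-}$. Hence
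\[
\omega\lesssim N^{1+a-3s_-}\Bigl(\frac M{N^3}\Bigr)^{\frac{r_+}3}\le N^{\frac32-33\epsilon}\Bigl(\frac M{N^3}\Bigr)^{1-11\epsilon}=\frac{M^{1-11\epsilon}}{N^{3/2}}.
\]
Replacing $b$ by $\beta$ in all five denominators costs a factor $O(M^{10\epsilon})$. By Lemma \ref{key}, the integral is therefore at most a constant times
\[
\sum_N\sum_{M\ge N^3}M^{-\epsilon}\log(2N)<\infty .
\]
This proves \eqref{eq:strong}.

Finally, apply \eqref{eq:strong} to $u,u,\bar u,\bar u$, and pair $|u|^4$ with a nonnegative test function. This bounds the $L^4$ norm of $u$ on each compact set by a multiple of $\|u\|_{X^{s,b}}$. By density, $X^{s,b}\subset L^4_{\rm loc}$, and \eqref{eq:strong} holds for the pointwise product of arbitrary $u_j\in X^{s,b}$. This proves the proposition, and with it Theorem \ref{main}. \qed

\end{document}
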